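# A short derivation of the properties of co-recursive associated Laguerre and Jacobi polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Letessier's results on the co-recursive associated Laguerre and Jacobi polynomials: explicit forms, generating functions, spectral measures and fourth-order differential equations. Each polynomial is the polynomial part of a product of two hypergeometric series in $1/x$. Multiplying these series gives the explicit form, one of them gives the measure, and their differential equations give a single fourth-order equation for both families. No transformation of ${}_3F_2(1)$ or ${}_4F_3(1)$ series and no computer algebra is needed.

**AMS subject classifications.** 33C45, 42C05, 60J80.

## 1. Introduction

Let $b(t)$ and $\gamma(t)$ be the recurrence coefficients of the monic Laguerre or Jacobi polynomials, regarded as rational functions of the degree $t$, and consider

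$$y_{n+1}=(x-b_n)y_n-\gamma_ny_{n-1},\qquad b_n=b(n+c),\quad \gamma_n=\gamma(n+c).\tag{1}$$

The co-recursive associated polynomials satisfy (1) for $n\ge1$, with

$$p_0=1,\qquad p_1=x-b_0+\nu .\tag{2}$$

They are the associated polynomials when $\nu=0$ and the co-recursive polynomials when $c=0$. They diagonalize birth and death processes with linear or rational rates, where $\nu$ governs absorption.

Letessier [11] established four results for the Laguerre (CAL) and Jacobi (CAJ) families. We prove all four:

- the explicit forms (9), (10) and (24), (25);
- the generating functions (11) and (26);
- the Stieltjes transforms and densities (14), (15) and (27), (28);
- the fourth-order differential equation (21).

The Jacobi equation was judged too long to print in [11]. Here it is the same formula as the Laguerre one.

In [11], as in Askey and Wimp [1] and Wimp [15], the polynomials are first written with solutions of (1) at a finite point. Chains of ${}_3F_2(1)$ or ${}_4F_3(1)$ transformations then give the double sums. The Jacobi generating function and measure rest on theorems of [15], and the differential equations come from Orr's method and MAPLE. Later treatments of the equations use factorization [5] or structure relations and symbolic elimination [9, 10]. We work instead with the solutions at infinity. One of the two products in $p_n$ then contains only negative powers of $x$ and can be discarded.

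Several ingredients are known. Expressing associated polynomials through functions of the second kind is classical [14]. The closest work on the explicit forms is that of Wimp and Beckermann [16] on the convergents of Gauss's continued fraction, and we claim no priority for truncating a product of series. Obtaining a measure from a minimal solution is Pincherle's idea; compare [8]. Coupled second-order equations for associated polynomials of integer order go back to [3]. The computations of the generating functions follow [7] and Bailey [2].

Section 2 develops the method on the Laguerre case, in a notation that carries over to the Jacobi case in Section 3. We use only the classical polynomials and standard formulas for ${}_2F_1$ and Tricomi's $\Psi$, in the notation of [4].

We put $\theta=x\,d/dx$ and $k_n=\gamma_1\cdots\gamma_n$, and write $[f]_+$ for the polynomial part of a formal Laurent series in $1/x$. We assume that $c+1$ and $c+\alpha+1$, and in Section 3 also $c+\beta+1$, $c+\alpha+\beta+1$ and $2c+\alpha+\beta$, are not in $\{0,-1,-2,\dots\}$. Series identities are proved for generic parameters. Their coefficients are rational in the parameters, so they persist wherever they have a meaning, directly or as limits.

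## 2. The case of Laguerre polynomials

Here

$$b(t)=2t+\alpha+1,\qquad \gamma(t)=t(t+\alpha),\qquad \nu=\mu,\qquad L_n^\alpha(x;c,\mu)=\frac{(-1)^n}{(c+1)_n}\,p_n .$$

We set $a=c+\alpha$. The recurrence is invariant under $\mathcal T(c,\alpha)=(c+\alpha,-\alpha)$.

### 2.1 Explicit representation of the CAL polynomials

For a solution $(y_n)_{n\ge-1}$ of (1), put $y^*=\gamma_0y_{-1}+\nu y_0$, so that $y_1=p_1y_0-y^*$. Any two solutions satisfy

$$Wp_n=z^*y_n-y^*z_n,\qquad W=y_1z_0-y_0z_1=\gamma_0(y_0z_{-1}-y_{-1}z_0),\tag{3}$$

because both sides agree for $n=0,1$. All our solutions have a shift property $y_{n+1}(c)=N_y\,y_n(c+1)$, with $N_y$ independent of $n$. Since $y_2z_1-y_1z_2=\gamma_1W$, this gives

$$\gamma_1W(c)=N_yN_z\,W(c+1).\tag{4}$$

Consider

$$U_n=x^n\,{}_2F_0(-n-c,-n-a;;-1/x),\qquad u_n=(-1)^n(a+1)_n\,{}_1F_1(-n-c;1+\alpha;x).\tag{5}$$

When $c$ is a positive integer, each is the monic Laguerre polynomial of degree $n+c$ times a factor independent of $n$, and so satisfies (1). The coefficient of each power of $x$ in (1) is rational in $c$. Hence both are solutions for every $c$.

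For $f(t)={}_2F_0(-t,-t-\alpha;;-1/x)$, this says

$$f(t+1)=(1-b(t)/x)f(t)-\gamma(t)x^{-2}f(t-1).$$

The reflection $(t,\alpha,x)\mapsto(-t-1,-\alpha,-x)$ fixes $b(t)/x$ and sends $\gamma(t)$ to $\gamma(t+1)$. It therefore gives

$$V_{n-1}=(x-b_n)V_n-\gamma_{n+1}V_{n+1},\qquad V_n=x^{-n-1}{}_2F_0(n+c+1,n+a+1;;1/x).\tag{6}$$

Thus $z_n=k_nV_n$, with $k_{-1}=1/\gamma_0$, solves (1), and $z^*$ is

$$D=V_{-1}+\nu V_0 .$$

For the pair $(U,z)$ the shift factors are $x$ and $\gamma_1/x$. By (4), each coefficient of $W$ is a rational function of $c$ with period 1, hence a constant. At $c=0$ we have $\gamma_0=0$ and $U_0=V_{-1}=1$, so $W=1$. Now (3) reads $p_n=DU_n-k_nU^*V_n$, and the last term is $O(x^{-n-1})$. Therefore

$$\boxed{\,p_n=[DU_n]_+\,}\tag{7}$$

Put $h=V_{-1}={}_2F_0(c,a;;1/x)$ and $\zeta=\mu$. Then $V_0$ equals the series $g$ below, and

$$g=-\frac{\theta h}{ca},\qquad D=h+\zeta g,\qquad G=\frac{ca}{\zeta}.\tag{8}$$

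So the coefficient of $x^{-j}$ in $D$ is that of $h$ multiplied by $1+j/G=(G+1)_j/(G)_j$. For $0\le l\le n$, the coefficient of $x^l$ in $U_n$ is

$$(-1)^n\frac{(c+1)_n(a+1)_n}{n!}\,\frac{(-n)_l}{(c+1)_l(a+1)_l}.$$

Taking $l=k+j$ in (7) gives the explicit form

$$L_n^\alpha(x;c,\mu)=\frac{(a+1)_n}{n!}\sum_{k=0}^n\frac{(-n)_k\,x^k}{(c+1)_k(a+1)_k}\;{}_4F_3\!\left({k-n,\ c,\ a,\ G+1\atop c+k+1,\ a+k+1,\ G};1\right).\tag{9}$$

The product form comes from (3) applied to $u_n$ and $v_n=\mathcal Tu_n$. Again $N_uN_v=\gamma_1$, so $W$ equals its value at $c=0$. There $W=\gamma_0v_{-1}=-\alpha\,{}_1F_1(1-\alpha;1-\alpha;x)=-\alpha e^x$. Also $u^*=(\theta+\mu-c)\,{}_1F_1(-c;1+\alpha;x)$, and we obtain

$$L_n^\alpha(x;c,\mu)=\frac{e^{-x}}{(c+1)_n}(1+\mathcal T)\frac{\mu-c}{\alpha}(c+1)_n\,{}_2F_2\!\left({-c,\ \mu-c+1\atop1+\alpha,\ \mu-c};x\right){}_1F_1\!\left({-n-a\atop1-\alpha};x\right).\tag{10}$$

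### 2.2 Generating function, spectral measure

Let $F=\sum_{n\ge0}L_n^\alpha(x;c,\mu)w^n$. As in [7, 11], summing the recurrence gives

$$w(1-w)^2\,\partial_wF+\big[(1-w)(c-(a+1)w)+xw\big]F=c-\mu w .$$

An integrating factor is $w^c(1-w)^{\alpha+1}e^{x/(1-w)}$. For $c>0$ the only power series solution is therefore

$$F=w^{-c}(1-w)^{-\alpha-1}e^{-x/(1-w)}\int_0^wu^{c-1}(1-u)^{\alpha-1}(c-\mu u)\,e^{x/(1-u)}\,du .\tag{11}$$

With $\sigma=x$ and $\ell=c+a-x$, the hypergeometric equation $(\theta-c)(\theta-a)h=-x\theta h$ becomes the system

$$\sigma h'=-ca\,\frac{\sigma}{x}\,g,\qquad \sigma g'=h+\ell g .\tag{12}$$

For the rest of this subsection the parameters are real and $\gamma_n>0$ for $n\ge1$. For $x\notin[0,\infty)$ we read ${}_2F_0(A,B;;1/x)$ as $(-x)^A\Psi(A,A-B+1;-x)$. Then (6) and (12) remain true: they are the contiguous relation in the first parameter, the differentiation formula and the differential equation of $\Psi$ [12, §§13.2–13.3].

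By Favard's theorem there is a probability measure with $\int p_np_m\,d\phi=k_n\delta_{nm}$, that is,

$$\int L_n^\alpha L_m^\alpha\,d\phi=\frac{(a+1)_n}{(c+1)_n}\,\delta_{nm}.$$

For nonreal $x$ put $q_n=\int p_n(y)\,d\phi(y)/(x-y)$ and $s=q_0$. The $q_n$ satisfy (1) for $n\ge1$, and $q_1=p_1s-1$. By (6), the quantity $V_nq_{n+1}-\gamma_{n+1}V_{n+1}q_n$ does not depend on $n$, and at $n=0$ it equals $Ds-V_0$. The Cauchy–Schwarz inequality gives $|q_n|\le\sqrt{k_n}/|\operatorname{Im}x|$, so

$$|Ds-V_0|\le\frac{\sqrt{\gamma_{n+1}}}{|\operatorname{Im}x|}\Big(\sqrt{k_n}\,|V_n|+\sqrt{k_{n+1}}\,|V_{n+1}|\Big).\tag{13}$$

For $\operatorname{Re}x<0$ and $t=n+c>0$, the integral representation of $\Psi$ gives

$$|V_n|\le\frac{|x|^c}{\Gamma(t+1)}\int_0^\infty e^{u\operatorname{Re}x}\Big(\frac u{1+u}\Big)^t\frac{du}{(1+u)^{\alpha+1}} .$$

For every $N$ we have $(u/(1+u))^t\le e^{-t/(1+u)}\le N!\,(1+u)^Nt^{-N}$. Since $\gamma_n$ and $\sqrt{k_n}/\Gamma(t+1)$ grow at most like powers of $n$, the right side of (13) tends to 0. By analytic continuation, $s=V_0/D$ off the real axis. In particular $\phi$ is unique. Using $\Psi(c,1-\alpha;p)=\Psi(c,-\alpha;p)+c\,\Psi(c+1,1-\alpha;p)$, the result reads

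$$\int\frac{d\phi(y)}{y+p}=\frac{\Psi(c+1,1-\alpha;p)}{\Psi(c,-\alpha;p)+(c-\mu)\Psi(c+1,1-\alpha;p)} .\tag{14}$$

On the negative axis $\phi$ can therefore have only point masses, at zeros of the denominator. There are none if $c\ge0$ and $\mu\le c$, because $\Psi(A,B;p)>0$ for $A\ge0$ and $p>0$.

To find the density, let $\Delta=\operatorname{Im}(\bar hg)=\operatorname{Im}(\bar Dg)$, evaluated at $x+i0$ with $x>0$. By (12), $\sigma\Delta'=\ell\Delta$, so $\Delta$ is a constant multiple of $x^{c+a}e^{-x}$. The constant comes from the connection formula at the origin,

$$h=\kappa_1(-x)^ch_1+\kappa_2(-x)^ah_2,\qquad \kappa_1=\frac{\Gamma(a-c)}{\Gamma(a)},\quad \kappa_2=\frac{\Gamma(c-a)}{\Gamma(c)},$$

where $h_1,h_2$ are real power series with constant term 1. As $x\to0^+$, this and the reflection formula for $\Gamma$ give

$$-ca\,\Delta=\operatorname{Im}(\bar h\,\theta h)\sim\kappa_1\kappa_2(a-c)\sin\pi(c-a)\;x^{c+a}=\frac{\pi x^{c+a}}{\Gamma(c)\Gamma(a)} .$$

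Hence $\Delta=-\pi x^{c+a}e^{-x}/(\Gamma(c+1)\Gamma(a+1))$, the exceptional parameter values following by continuity.

Since $\Delta\neq0$, the value $D(x+i0)$ never vanishes. Stieltjes inversion then shows that $\phi$ is absolutely continuous on $(0,\infty)$, with density $-\pi^{-1}\operatorname{Im}s(x+i0)=-\Delta/(\pi|D|^2)$. Explicitly,

$$\phi'(x)=\frac{x^\alpha e^{-x}}{\Gamma(c+1)\Gamma(a+1)}\,\Big|\Psi(c,-\alpha;xe^{i\pi})+(c-\mu)\Psi(c+1,1-\alpha;xe^{i\pi})\Big|^{-2}.\tag{15}$$

### 2.3 Fourth-order differential equation

We return to formal series and fix $n$. With $\lambda=n$, the hypergeometric equation $(\theta+c)(\theta+a)U=x(\theta-n)U$ of $U=U_n$ is

$$(\sigma U')'+\ell U'+(\lambda+ca/x)U=0 .\tag{16}$$

For $\mathbf v=(D,g)^T$, the system (12) becomes

$$\sigma\mathbf v'=M\mathbf v,\qquad M=\begin{pmatrix}\zeta&\Theta\\1&\ell-\zeta\end{pmatrix},\qquad \Theta=\zeta(\ell-\zeta)-ca\,\frac\sigma x .\tag{17}$$

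In particular, $s=g/D$ satisfies the Riccati equation $\sigma s'=1+(\ell-2\zeta)s-\Theta s^2$.

For the product $\mathbf w=U\mathbf v$, the Leibniz rule gives

$$(\sigma\mathbf w')'+(\ell-2M)\mathbf w'=\big[(\sigma U')'+\ell U'\big]\mathbf v+\Big[M'+\frac{\ell M-M^2}{\sigma}\Big]\mathbf w .$$

By Cayley–Hamilton, $\ell M-M^2=\det M=ca\,\sigma/x$. So the terms $ca/x$ from (16) and from $\det M$ cancel, leaving

$$(\sigma\mathbf w')'+(\ell-2M)\mathbf w'+(\lambda-M')\mathbf w=0 .\tag{18}$$

In (18) the coefficient of the $j$th derivative is a polynomial of degree at most $j$. Such an operator preserves both polynomials and series of negative powers, so it commutes with $[\ ]_+$. By (7), the polynomials $p=p_n$ and $r=[gU_n]_+$ therefore satisfy (18). Put

$$\tau=\sigma'-\ell+2\zeta,\qquad \varepsilon=\lambda-\ell',\qquad \mathcal Lp=\sigma p''+(2\sigma'-\tau)p'+\lambda p .$$

The two rows of (18) are then

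$$2\Theta r'+\Theta'r=\mathcal Lp,\qquad \sigma r''+\tau r'+\varepsilon r=2p'.\tag{19}$$

Differentiate the first twice and the second once, noting that $\Theta''=\varepsilon'=0$. This gives five linear equations in the four quantities $r,r',r'',r'''$, so

$$\begin{vmatrix}\Theta'&2\Theta&0&0&\mathcal Lp\\0&3\Theta'&2\Theta&0&(\mathcal Lp)'\\0&0&5\Theta'&2\Theta&(\mathcal Lp)''\\ \varepsilon&\tau&\sigma&0&2p'\\0&\tau'+\varepsilon&\sigma'+\tau&\sigma&2p''\end{vmatrix}=0 .\tag{20}$$

Expanding along the last column, we obtain the fourth-order equation

$$\boxed{\;\sigma\rho\,(\mathcal Lp)''+\big[(\sigma'+\tau)\rho-\sigma\rho'\big](\mathcal Lp)'+\varepsilon\chi\,\mathcal Lp=4\Theta\rho\,p''+2\Theta'\chi\,p'\;}\tag{21}$$

where

$$\rho=3\sigma\Theta'^2-2\tau\Theta\Theta'+4\varepsilon\Theta^2,\qquad \chi=15\sigma\Theta'^2-6(\sigma'+\tau)\Theta\Theta'+4(\tau'+\varepsilon)\Theta^2 .$$

For the CAL polynomials the data are

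$$\sigma=x,\quad \lambda=n,\quad \varepsilon=n+1,\quad \tau=x+1+2\mu-c-a,\quad \Theta=-\mu x-(\mu-c)(\mu-a).$$

The coefficient of $p^{(4)}$ is $x^2\rho$. The coefficient of $x^2$ in $\rho$ is $2(2n+1)\mu^2$, and $\rho=4(n+1)\Theta^2$ when $\mu=0$. So (21) has order exactly four unless $\Theta\equiv0$, in which case (19) gives $\mathcal Lp=0$.

In the notation of [11, §2.3], $\rho=2Ax^2+Bx+2C$ and $\chi=2Ax^2+Kx+2L$. Expanding (21) reproduces the equation given there, apart from misprints in the arXiv version. There, the term $-4Ax^3$ is repeated in $c_1$. In $F$, a parenthesis is missing and the first $2\alpha^2$ in the coefficient of $\mu$ should be $\alpha^2$.

### 2.4 Particular cases

The simple cases of [11] can be read off from $\Theta$. For $\mu=0$ it is constant, and (21) divided by $\rho$ is Hahn's equation [6]. For $\mu=c$ or $\mu=a$ it vanishes at the origin, a factor $x$ cancels from (21), and the ${}_4F_3$ in (9) reduces to a ${}_3F_2$.

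For $c=0$ we have $h=1$, so $p=U_n+\zeta r$ with $U_n$ the classical polynomial. Put $\mathcal Ny=\sigma y''+(\sigma'-\ell)y'+\varepsilon y$. Then (19) gives $\mathcal Np=\mathcal NU_n+2\zeta U_n'$. By (16), the right side is a combination of $U_n$ and $U_n'$ with rational coefficients, so a second-order operator annihilates it. This is the $2+2$ factorization of [13].

## 3. The case of Jacobi polynomials

We work on $[0,1]$. With $m=2t+\alpha+\beta$,

$$b(t)=\frac12+\frac{\beta^2-\alpha^2}{2m(m+2)},\qquad \gamma(t)=\frac{t(t+\alpha)(t+\beta)(t+\alpha+\beta)}{(m-1)m^2(m+1)},\qquad \nu=\frac\mu2 .$$

We now set $a=c+\beta$ and $S=2c+\alpha+\beta$. The shifted CAJ polynomials of [11] are

$$R_n^{\alpha,\beta}(x;c,\mu)=\frac{(S+1)_{2n}}{(c+1)_n(c+\alpha+\beta+1)_n}\,p_n .$$

The recurrence and $S$ are invariant under $\mathcal T'(c,\alpha,\beta)=(c+\alpha+\beta,-\alpha,-\beta)$.

### 3.1 Explicit representation of the CAJ polynomials

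Put $A=c+\alpha+1$, $B=c+\alpha+\beta+1$, and

$$\begin{aligned}U_n&=x^n\,{}_2F_1(-n-c,-n-a;-2n-S;1/x),\\ V_n&=x^{-n-1}\,{}_2F_1(n+c+1,n+a+1;2n+S+2;1/x),\\ u_n&=\frac{(A)_n(B)_n}{(S+1)_{2n}}\,{}_2F_1(-n-c,n+B;1+\alpha;1-x).\end{aligned}\tag{22}$$

For positive integers $c$, both $U_n$ and $u_n$ are the monic Jacobi polynomial of degree $n+c$, up to factors independent of $n$. By rationality they solve (1) for all $c$. The reflection $(t,\alpha,\beta)\mapsto(-t-1,-\alpha,-\beta)$ fixes $b(t)$ and sends $\gamma(t)$ to $\gamma(t+1)$, which gives the recurrence (6) for $V_n$. The proof of $W=1$ is unchanged; here this is the known identity [12, (15.16.4)]. So (7) holds.

Let $h={}_2F_1(c,a;S+1;1/x)$ and $g=-\theta h/(ca)$. Comparing coefficients gives $V_0=(S+1)g$ and $V_{-1}=h+(ca/S)g$. So (8) holds with

$$\zeta=\frac{ca}S+\frac{(S+1)\mu}2,\qquad G=\frac{ca}\zeta,\qquad D={}_3F_2\!\left({c,\ a,\ G+1\atop S+1,\ G};\frac1x\right).\tag{23}$$

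For $0\le l\le n$, the coefficient of $x^l$ in $U_n$ is

$$(-1)^n\frac{(c+1)_n(a+1)_n(S+1)_n}{n!\,(S+1)_{2n}}\,\frac{(-n)_l(n+S+1)_l}{(c+1)_l(a+1)_l}.$$

Taking $l=k+j$ in (7) gives

$$\begin{aligned}R_n^{\alpha,\beta}(x;c,\mu)={}&(-1)^n\frac{(S+1)_n(a+1)_n}{n!\,(B)_n}\sum_{k=0}^n\frac{(-n)_k(n+S+1)_k}{(c+1)_k(a+1)_k}\,x^k\\&\times{}_5F_4\!\left({k-n,\ n+k+S+1,\ c,\ a,\ G+1\atop c+k+1,\ a+k+1,\ S+1,\ G};1\right).\end{aligned}\tag{24}$$

For the product form take $v_n=\mathcal T'u_n$. Then $N_uN_v=\gamma_1(S+3)/(S+1)$, so by (4) the quantity $(S+1)W$ is independent of $c$. We have

$$v^*=\frac{(c+\alpha)(c+\alpha+\beta)}{S(S+1)}\,{}_2F_1\!\left({1-c-\alpha-\beta,\ c\atop1-\alpha};1-x\right)+\frac\mu2\,{}_2F_1\!\left({-c-\alpha-\beta,\ c+1\atop1-\alpha};1-x\right).$$

The first term is $\gamma_0v_{-1}$. At $c=0$ it equals $W$, which shows that $(S+1)W=\alpha$. Thus (3) becomes

$$p_n=(1+\mathcal T')\,\frac{S+1}{\alpha}\,v^*u_n .\tag{25}$$

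Adding the two series in $v^*$ term by term gives the ${}_3F_2$ used in [11]. The companion form in powers of $x$ follows because $(x,\alpha,\beta,\mu)\mapsto(1-x,\beta,\alpha,-\mu)$ multiplies $p_n$ by $(-1)^n$.

### 3.2 Generating function

Consider

$$\mathcal G=\sum_{n\ge0}\frac{(c+1)_n(B)_n}{n!\,(S+2)_n}\,w^nR_n^{\alpha,\beta}(x;c,\mu)=\sum_{n\ge0}\frac{(S+1)_{2n}}{n!\,(S+2)_n}\,w^np_n .$$

The weights in the last sum are invariant under $\mathcal T'$, so by (25) it suffices to sum the $u_n$. For $(x,w)$ near $(1,0)$, Pfaff's transformation gives

$$\sum_{n\ge0}\frac{(S+1)_{2n}}{n!\,(S+2)_n}w^nu_n=x^{-B}\Phi,\qquad \Phi=\sum_{k,n\ge0}\frac{(A)_{n+k}(B)_{n+k}}{k!\,n!\,(1+\alpha)_k(S+2)_n}\Big(\frac{x-1}x\Big)^k\Big(\frac wx\Big)^n .$$

We factor $\Phi$ by Bailey's computation [2, §9.6]. Let

$$X=\frac{1+w-\sqrt{(1+w)^2-4wx}}{2w},\qquad Y=\frac{1+w+\sqrt{(1+w)^2-4wx}}{2w},$$

so that $XY=x/w$ and $(X-1)(Y-1)=(x-1)/w$. With $\xi=1-X$ and $\eta=1/(1-Y)$,

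$$\frac{x-1}x=\frac{-\xi}{(1-\xi)(1-\eta)},\qquad \frac wx=\frac{-\eta}{(1-\xi)(1-\eta)} .$$

By the binomial theorem and Vandermonde's sum, the coefficient of $\xi^i\eta^j$ in $(1-\xi)^{-B}(1-\eta)^{-A}\Phi$ is

$$\frac{(B)_i(A)_j}{i!\,j!}\,{}_2F_1\!\left({-i,\ A+j\atop1+\alpha};1\right){}_2F_1\!\left({-j,\ B+i\atop S+2};1\right)=\frac{(B)_i(A)_j\,(-c-j)_i\,(c+1-i)_j}{i!\,j!\,(1+\alpha)_i(S+2)_j}.$$

Since $(-c-j)_i(c+1-i)_j=(-c)_i(c+1)_j$, the series factors:

$$\Phi=X^B\,{}_2F_1(-c,B;1+\alpha;\xi)\cdot(1-\eta)^A\,{}_2F_1(A,c+1;S+2;\eta).$$

Applying Pfaff's transformation to the last factor and using $X/x=1/(wY)$, we obtain

$$\mathcal G=(1+\mathcal T')\,\frac{S+1}\alpha\,v^*\,(wY)^{-B}\,{}_2F_1\!\left({-c,\ B\atop1+\alpha};1-X\right){}_2F_1\!\left({A,\ B\atop S+2};\frac1Y\right).\tag{26}$$

This is the formula of [11], where $Z_1=2X-1$ and $Z_2=2Y-1$.

### 3.3 Spectral measure

Let the parameters be real, with $\gamma_n>0$ for $n\ge1$. The series $V_n$ converge for $|x|>1$ and continue analytically to $\mathbb C\setminus[0,1]$.

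For large $n$ we have $0<n+c+1\le2n+S+2$ and $n+a+1>0$. Termwise comparison then gives

$$|V_n|\le|x|^{-n-1}(1-1/|x|)^{-n-a-1}.$$

As $\gamma_n\to1/16$, the right side of (13) tends to 0 for nonreal $x$ with $|x|>2$. Hence $s=V_0/D$, that is,

$$\int\frac{d\phi(y)}{x-y}=\frac1x\,{}_2F_1\!\left({c+1,\ a+1\atop S+2};\frac1x\right)\Big/\,{}_3F_2\!\left({c,\ a,\ G+1\atop S+1,\ G};\frac1x\right).\tag{27}$$

Outside $[0,1]$ there can be only point masses, at zeros of $D$. Under the conditions of [11], namely $c\ge0$, $a>0$, $\alpha>-1$ and $\zeta\ge0$, the series $D$ has nonnegative coefficients and is positive on $(1,\infty)$.

The hypergeometric equation $(\theta-c)(\theta-a)h=x\theta(\theta-S)h$ is the system (12) with

$$\sigma=x(1-x),\qquad \ell=c+a-Sx .$$

On $(0,1)$, therefore, $\Delta$ is a multiple of $x^{c+a}(1-x)^\alpha$. The connection formula for $h$ at $x=0$ has the same shape as in Section 2.2, with $\kappa_1$ multiplied by $\Gamma(S+1)/\Gamma(B)$ and $\kappa_2$ by $\Gamma(S+1)/\Gamma(A)$. Since $V_0=(S+1)g$, the same calculation shows that $\phi$ is absolutely continuous on $(0,1)$, with

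$$\phi'(x)=\frac{\Gamma(S+1)\Gamma(S+2)}{\Gamma(c+1)\Gamma(a+1)\Gamma(A)\Gamma(B)}\;\frac{x^{\beta+2c}(1-x)^\alpha}{|D(x+i0)|^2}.\tag{28}$$

This includes the normalizing constant, which [11] omits. The argument written $e^{i\pi}/x$ there must be read as $1/x$ on an edge of the cut.

### 3.4 Fourth-order differential equation

The hypergeometric equation of $U=U_n$ is

$$(\theta+c)(\theta+a)U=x(\theta-n)(\theta+n+S+1)U,$$

which is (16) with $\lambda=n(n+S+1)$. Section 2.3 used only (7), (8), (12), (16) and the bounds $\deg\sigma\le2$, $\deg\ell\le1$, $\deg\Theta\le1$. So the CAJ polynomials satisfy (21), with

$$\begin{gathered}\sigma=x(1-x),\qquad \lambda=n(n+S+1),\qquad \varepsilon=(n+1)(n+S),\\ \tau=(S-2)x+1+2\zeta-c-a,\qquad \Theta=-(\zeta-c)(\zeta-a)(1-x)-\zeta(\zeta+\alpha)x .\end{gathered}\tag{29}$$

The coefficient of $p^{(j)}$ has degree at most $j+2$. The coefficient of $p^{(4)}$ is $\sigma^2\rho$, and that of $x^2$ in $\rho$ is $(2n+1)(2n+2S+1)\Theta'^2$. The order is thus exactly four for generic parameters.

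### 3.5 Particular cases

Since $\Theta'=-S(S+1)\mu/2$, the polynomial $\Theta$ is constant for the associated polynomials. It vanishes at $x=0$ when $\zeta=c$ or $\zeta=a$, and at $x=1$ when $\zeta=0$ or $\zeta=-\alpha$. By (23), these are exactly the four special values of $\mu$ found in [11]. The factorization for $c=0$ follows as in Section 2.4.

### 3.6 Conclusion

For both families, the recurrence of the classical polynomials extends to non-integer degree by rationality, and a reflection supplies the second solution. Formula (7) then reduces the double sums to a multiplication of series and the differential equation to the pair (19). The special families of [11] are the cases where the linear polynomial $\Theta$ is constant or vanishes at an endpoint of the interval.

## References

1. R. Askey and J. Wimp, Associated Laguerre and Hermite polynomials, *Proc. Roy. Soc. Edinburgh* 96A (1984), 15–37.
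2. W. N. Bailey, *Generalized Hypergeometric Series*, Cambridge University Press, 1935.
3. S. Belmehdi and A. Ronveaux, The fourth-order differential equation satisfied by the associated orthogonal polynomials, *Rend. Mat. Appl.* (7) 11 (1991), 313–326.
4. A. Erdélyi, W. Magnus, F. Oberhettinger and F. G. Tricomi, *Higher Transcendental Functions*, vols. I, II, McGraw-Hill, 1953.
5. M. Foupouagnigni, W. Koepf and A. Ronveaux, Factorization of fourth-order differential equations for perturbed classical orthogonal polynomials, *J. Comput. Appl. Math.* 162 (2004), 299–326.
6. W. Hahn, Über Orthogonalpolynome mit drei Parametern, *Deutsche Math.* 5 (1940–41).
7. M. E. H. Ismail, J. Letessier and G. Valent, Linear birth and death models and associated Laguerre and Meixner polynomials, *J. Approx. Theory* 55 (1988), 337–348.
8. M. E. H. Ismail and D. R. Masson, Two families of orthogonal polynomials related to Jacobi polynomials, *Rocky Mountain J. Math.* 21 (1991), 359–375.
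9. M. Khalfallah, P. Maroni and Z. da Rocha, On a general method for deriving a fourth-order differential equation satisfied by Laguerre–Hahn orthogonal polynomials with new results for the class 0 analogous to Hermite, arXiv:2605.23720.
10. M. Khalfallah and Z. da Rocha, On higher-order differential equations for Laguerre–Hahn orthogonal polynomials, arXiv:2609.22922.
11. J. Letessier, Some results on co-recursive associated Laguerre and Jacobi polynomials, *SIAM J. Math. Anal.* 25 (1994), 528–548; arXiv:math/9307217.
12. *NIST Digital Library of Mathematical Functions*, https://dlmf.nist.gov.
13. A. Ronveaux and F. Marcellán, Co-recursive orthogonal polynomials and fourth-order differential equation, *J. Comput. Appl. Math.* 25 (1989), 105–109.
14. W. Van Assche, Orthogonal polynomials, associated polynomials and functions of the second kind, *J. Comput. Appl. Math.* 37 (1991), 237–249.
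15. J. Wimp, Explicit formulas for the associated Jacobi polynomials and some applications, *Canad. J. Math.* 39 (1987), 983–1000.
16. J. Wimp and B. Beckermann, Some explicit formulas for Padé approximants of ratios of hypergeometric functions, *World Sci. Ser. Appl. Anal.* 2, 427–434.
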